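\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\bg}{\mathbf g}
\newcommand{\bF}{\mathbf F}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Lie}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Lumpy black holes]{Lumpy black holes in $AdS_5\times S^5$\\
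and in other Freund--Rubin spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study static solutions of the Einstein equations coupled to an
$(n+1)$-form which are asymptotic to $AdS_{n+1}\times Y$. Here $n\ge3$ and
$Y$ is a closed positive Einstein manifold of dimension $q\ge4$ satisfying the
Breitenlohner--Freedman condition. We prove that every positive eigenvalue of
the Laplacian of $Y$ gives rise to a branch of \emph{lumpy} black holes, whose
horizon radius varies along $Y$. The branches bifurcate from the product of
the Schwarzschild--anti-de Sitter metric with $Y$.

This establishes the existence of the lumpy black holes of type IIB
supergravity in $AdS_5\times S^5$, and of eleven-dimensional supergravity in
$AdS_4\times S^7$ and $AdS_7\times S^4$. We also obtain infinitely many
branches along which no continuous symmetry of the sphere survives.
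\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge3$ and $q\ge4$. In dimension $D=n+1+q$ we look for a Lorentzian
metric $\bg$ and an $(n+1)$-form $\bF$ such that
\begin{equation}\label{FR}
\Ric_{\bg}=\sigma\,\bF\circ\bF-\kappa|\bF|^2\bg,\qquad d\bF=0,\qquad d^*\bF=0,
\end{equation}
where $(\bF\circ\bF)(X,X')=\langle\iota_X\bF,\iota_{X'}\bF\rangle$ and
\[
\kappa=\frac{n^2}{q-1},\qquad \sigma=n+\kappa .
\]
These are the equations of Freund and Rubin \cite{FR}, with Lagrangian
$R-\sigma|\bF|^2$. Let $(Y,g_Y)$ be a closed connected $q$-manifold with
$\Ric_Y=\kappa g_Y$, and let $g_S$ be the round metric of $S^{n-1}$. For each
$r_+>0$ problem \eqref{FR} has the solution
\begin{equation}\label{product}
\begin{gathered}
\bg_{r_+}=-\mathsf V dt^2+\mathsf V^{-1}dr^2+r^2g_S+g_Y,\qquad
\bF_{r_+}=r^{n-1}dt\wedge dr\wedge\vol_S,\\
\mathsf V=1+r^2-(1+r_+^2)(r_+/r)^{n-2}.
\end{gathered}
\end{equation}
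We call it the \emph{product black hole}. It is asymptotic to
$AdS_{n+1}\times Y$ and has all the symmetries of $Y$. The best known case is
$AdS_5\times S^5$, where \eqref{product} describes thermal states in the
AdS/CFT correspondence.

Static asymptotically flat vacuum black holes are spherically symmetric in all
dimensions; see \cite{HI} for a survey of such uniqueness theorems. The
corresponding statement for \eqref{FR} has long been expected to fail. When
$r_+$ is small the horizon is thin compared with $Y$, so it should suffer from
the instability of Gregory and Laflamme \cite{GL} and localize on $Y$, as
argued in \cite{BDHM}. Hubeny and Rangamani \cite{HR} located static zero modes
of \eqref{product} in $AdS_5\times S^5$ numerically, which led to the
conjecture that non-uniform black holes branch off there. The linear analysis
was refined in \cite{BL} and extended to other five-manifolds in \cite{Bu}.
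Dias, Santos and Way \cite{DSW1} then computed numerically the
$SO(5)$-invariant branches given by the first two spherical harmonics, and
further numerical solutions, also in $AdS_4\times S^7$, are in \cite{CF}.

To our knowledge the existence of these solutions has not been proved for any
$n$ and $Y$. The rigorous results in related settings, such as \cite{ACD} for
static vacuum metrics and \cite{Zhu} for eleven-dimensional supergravity,
deform a nondegenerate solution by changing its data at infinity. Here the
data at infinity have to stay symmetric.

\begin{definition}\label{def}
A \emph{static black hole} is an analytic solution $(\bg,\bF)$ of \eqref{FR}
on $\R\times(r_+,\infty)\times S^{n-1}\times Y$, whose metric is static with
respect to $\partial_t$ and $O(n)$-invariant, such that:
\begin{itemize}
\item[$a)$] it extends analytically across a bifurcate Killing horizon at
$r=r_+$, with bifurcation surface $\cS=S^{n-1}\times Y$;
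\item[$b)$] in static orthonormal frames $\bg-\bg_{r_+}$, $\bF-\bF_{r_+}$ and
their first two covariant derivatives are $O(r^{-n/2})$ as $r\to\infty$.
\end{itemize}
It is \emph{lumpy} if the radius of the $O(n)$-orbits in $\cS$ is not constant.
Its \emph{symmetry algebra} consists of the Killing fields tangent to $\cS$.
\end{definition}

Condition $b)$ selects the faster of the two decay rates of each
Kaluza--Klein field, so no source is switched on at infinity. A lumpy solution
close to \eqref{product} is not a product of Einstein metrics, even locally
(Remark \ref{rem:notproduct}).

We assume throughout the Breitenlohner--Freedman condition
\begin{equation}\label{BF}
\Delta_L^Y-2\kappa\ge-\frac{n^2}4\quad
\text{on transverse trace-free symmetric $2$-tensors,}
\end{equation}
where $\Delta_L=\nabla^*\nabla+\dots$ is the Lichnerowicz Laplacian. This is
the usual stability criterion for $AdS_{n+1}\times Y$, see \cite{DFGHM}. It
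holds for the round sphere and for all Sasaki--Einstein manifolds \cite{GHP}.
Equality is allowed.

Let $E_\lambda$ be the $\lambda$-eigenspace of $-\Delta_Y$ on functions, let
$E^G_\lambda$ be the subspace fixed by a group $G$, and set
$r_c=\sqrt{(n-2)/n}$. Our first result proves the conjecture for every
eigenvalue, whatever its multiplicity.

\begin{theorem}\label{thm1}
There is a decreasing analytic bijection $\lambda\mapsto r(\lambda)$ from
$(0,\infty)$ onto $(0,r_c)$, depending only on $n$, with the following
property. Let $Y$ satisfy \eqref{BF}, let $G$ be a closed, possibly trivial,
group of isometries of $Y$, and let $\lambda>0$ be such that
$E_\lambda^G\ne\{0\}$. Then there is an analytic arc
$(\bg^\alpha,\bF^\alpha)$, $0\le\alpha<\alpha_0$, of $G$-invariant static
black holes which starts at the product black hole with $r_+=r(\lambda)$ and
is lumpy for $\alpha\neq0$. If $\dim E^G_\lambda=1$, the same holds for
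$-\alpha_0<\alpha<\alpha_0$. Moreover $\lambda\,r(\lambda)^2$ increases, as
$\lambda\to\infty$, to a limit not larger than $3(n-2)$.
\end{theorem}

Our second result determines the symmetries that remain when $Y$ is the round
sphere, whose eigenvalues are $\lambda_\ell=n^2\ell(\ell+q-1)/(q-1)^2$.

\begin{theorem}\label{thm2}
Let $Y=S^q$. In each of the following cases the product black hole with
$r_+=r(\lambda_\ell)$ is the endpoint of an arc of lumpy black holes whose
symmetry algebra is exactly $\R\partial_t\oplus\so(n)\oplus\mathfrak k$:
\begin{itemize}
\item[$i)$] $\ell\ge1$ and $\mathfrak k=\so(q)$;
\item[$ii)$] $\ell\ge2$ is even and $\mathfrak k=\so(j)\oplus\so(q+1-j)$, with
$2\le j\le q-1$;
\item[$iii)$] $\ell\ge3$ and $\mathfrak k=\{0\}$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Type IIB supergravity has infinitely many branches of static lumpy black holes
asymptotic to $AdS_5\times S^5$. The same holds for eleven-dimensional
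supergravity with $AdS_4\times S^7$ and with $AdS_7\times S^4$. In each case
infinitely many of the branches break all the continuous symmetries of the
sphere.
\end{corollary}

The solutions computed in \cite{DSW1} correspond to $i)$ with $\ell=1,2$. We
are not aware of earlier examples of type $iii)$, even numerical ones. Our
results are local. We do not address the conjectured merger of the branches
with the localized black holes of \cite{DSW2}, nor the comparison of their
entropies.

We now describe the proof. Its scheme is taken from the work of Gladiali and
Ianni \cite{GI} on the Lane--Emden problem in the disc. They write the
eigenvalues of an auxiliary singular problem as a radial eigenvalue plus an
eigenvalue $k^2$ of the circle, and compare the radial one at the two ends of
the parameter range. This forces jumps of the Morse index, and the jumps give
bifurcation in spaces of functions with a finite symmetry group. For us $Y$
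replaces the circle. The sums are $\beta+\lambda$, where $\beta$ is the lowest
eigenvalue of a singular system of two ordinary differential equations, and
the parameter is the horizon radius.

The eigenvalue $\beta$ is the negative mode of the Riemannian
Schwarzschild--anti-de Sitter metric. It was studied numerically by Prestidge
\cite{Pr}, who found that it changes sign at $r_c$; see \cite{CDK} for rigorous
nondegeneracy results. In Section \ref{sec:morse} we prove, by Hardy
inequalities, that there is no other nonpositive eigenvalue and that
$r_+^2\beta$ is strictly monotone for $r_+\le r_c$. Hence each $\beta+\lambda$
vanishes exactly once, and does so transversally.

Three difficulties have no counterpart in \cite{GI}. First, the equations are
invariant under diffeomorphisms. We pass to Riemannian signature and use a
DeTurck gauge, as in \cite{ACD,AKW,Bi}, and we have to recover the gauge
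condition although the Ricci tensor is positive along $Y$. Second, the metric
and the form are coupled in infinitely many further modes. An explicit
determinant, which contains the known Kaluza--Klein masses \cite{DFGHM}, shows
that these never degenerate. Third, on $S^5$ and $S^7$ one of them lies exactly
at the bottom of the continuous spectrum, so the linearized operator is not
Fredholm on $L^2$. We enlarge its domain by a finite-dimensional space and
check that the problem is still variational. This also lets us treat kernels
of any dimension, as in \cite{Ra}, in place of the degree argument of
\cite{GI}.

\tableofcontents

\section{Preliminary results}\label{sec:prel}

\subsection{The Riemannian problem}
Set $\eta=r_+^{-2}$, $s=r/r_+$ and
\[
V=V_1+\eta V_0,\qquad V_1=s^2-s^{2-n},\qquad V_0=1-s^{2-n},
\]
so that $\mathsf V=r_+^2V$. On $M=\R^2\times S^{n-1}$, with polar coordinates
$(\sqrt{s-1},\tau)$ in $\R^2$, consider
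\[
g_M=c_\eta^2Vd\tau^2+V^{-1}ds^2+\eta^{-1}s^2g_S,\qquad
c_\eta=\frac2{V'(1)}=\frac{2}{n+(n-2)\eta}.
\]
This is a complete analytic metric of bounded geometry with $\Ric_M=-ng_M$.
Put $\bar g=g_M+g_Y$. All operators refer to $\bar g$ unless another metric is
indicated.

\emph{From now on all functions and tensors are invariant under
$\Gamma=O(2)\times O(n)$}, except for the forms $F$ and $\iota_w\vol_M$ below.
A \emph{field} is a pair $u=(h,w)$, where $h$ is a symmetric $2$-tensor on
$M\times Y$ and $w$ is a section of $TM$ over $M\times Y$. By invariance $w$
is a multiple of $\partial_s$. With
\[
g=\bar g+h,\qquad F=\vol_M+d(\iota_w\vol_M),
\]
we shall solve
\begin{equation}\label{riem}
E(g,F):=\Ric_g+\sigma F\circ F-\kappa|F|_g^2\,g=0,\qquad d^*_gF=0.
\end{equation}
Call a form \emph{odd} if $\Gamma$ acts on it by the determinant. An odd form
contains the factor $d\tau\wedge\vol_S$. So the odd $n$-forms are exactly the
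forms $\iota_w\vol_M$. They are coclosed, because odd $(n-1)$-forms vanish.
Odd $(n+1)$-forms, such as $F$, are decomposable.

\begin{lemma}\label{lem:wick}
Let $u$ be an analytic solution of \eqref{riem} such that $|h|<1$ and $u$ is
$O(s^{-n/2})$ together with three derivatives. Then $u$ defines a static black
hole, and the metric of $\cS$ is the restriction of $g$ to $\{s=1\}$.
\end{lemma}

\begin{proof}
Let $X_1,X_2$ be Cartesian coordinates in $\R^2$, so $s=1+X_1^2+X_2^2$. By
$O(2)$-invariance and Taylor expansion,
\[
g=f_1(dX_1^2+dX_2^2)+\tilde g,\qquad
F=d\big(f_2\,(X_1dX_2-X_2dX_1)\wedge\vol_S\big),
\]
where the functions $f_1,f_2$ and the tensor $\tilde g$ are pulled back from
analytic ones on $\{s>1-\delta\}\times S^{n-1}\times Y$, for some $\delta>0$.
Substitute $X_2=iT$ and set $\bF=\pm iF$. We get a real Lorentzian metric and a
real form on $\{X_1^2-T^2>-\delta\}$, with a smaller $\delta$ if necessary, and
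\eqref{riem} turns into \eqref{FR}. The rotation becomes a boost, which is
static in $X_1>|T|$ and has a bifurcate horizon. For $u=0$ and the right sign
we recover \eqref{product}, with $t=\pm i(c_\eta/r_+)\tau$. The components in
orthonormal frames are unchanged up to signs, which gives $b)$.
\end{proof}

\subsection{Function spaces}
We identify the tensor bundles for different $\eta$ by the isometry that
rescales the directions $\partial_\tau$, $\partial_s$, $TS^{n-1}$. We normalize
the volume of $M$ so that on invariant functions it is
\[
\int f:=\int_1^\infty f\,s^{n-1}ds .
\]
Then the $L^2$ product $(\cdot,\cdot)$ does not depend on $\eta$. For
$\ep\in\R$ let $H^j_\ep$ be the space of invariant tensors $u$, on $M$ or on
$M\times Y$, with $s^\ep u\in H^j$. These spaces do not depend on $\eta$
either, since $\eta\mapsto g_M$ is analytic in every $C^j$ norm.

All derivatives of $\log s$ are bounded, so conjugation by $s^\ep$ changes our
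differential operators by $O(\ep)$. Therefore \emph{an operator which is an
isomorphism for $\ep=0$ remains one for small $|\ep|$}. We use this fact
repeatedly. We also fix an integer $k>D/2+1$.

\begin{lemma}\label{lem:product}
We have $|u|+|\nabla u|\le Cs^{-n/2-\ep}\|u\|_{H^k_\ep}$. For $0<\ep\le1/2$
the tensor product is continuous from $H^k_{-\ep}\times H^k_{-\ep}$ to
$H^k_\ep$.
\end{lemma}

\begin{proof}
The shell $A_j=\{e^j\le s\le e^{j+1}\}$ is covered, with bounded overlap, by a
number comparable to $e^{nj}$ of images under $\Gamma$ of one set of bounded
diameter. So the local $H^k$ norms of an invariant tensor are comparable to
$e^{-nj/2}$ times its norm on the shell. The local Sobolev inequalities give
the first claim, and also
$\|u\otimes u'\|_{H^k(A_j)}\le Ce^{-nj/2}\|u\|_{H^k(A_j)}\|u'\|_{H^k(A_j)}$.
The second claim follows because $3\ep\le n/2$.
\end{proof}

\subsection{The Laplacians of $M$ and $Y$}
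On invariant functions $z:=-\Delta_M=z_1+\eta z_0$, where
$z_jf=-s^{1-n}(s^{n-1}V_jf')'$. For $a\in\R$,
\begin{equation}\label{powers}
\begin{aligned}
z_1s^{-a}&=\big(a(n-a)+a^2s^{-n}\big)s^{-a},\\
z_0s^{-a}&=\big(a(n-2-a)s^{-2}+a^2s^{-n}\big)s^{-a}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:hardy}
Let $\gamma_n=(n-2)(n+1)$ and $s_*=(3/2)^{1/(n-2)}$. For $f\in H^1(M)$,
\begin{align}
\int V_1f'^2&\ge\frac{n^2}4\int(1+s^{-n})f^2,\label{Ha}\\
\int V_1f'^2&\ge\int(2+\gamma_ns^{-n})f^2,\label{Hb}\\
\int V_0f'^2&\ge(n-2)^2\int s^{-n}f^2,\label{Hc}\\
\int V_0f'^2&\ge\gamma_n\int s^{-n}f^2\qquad\text{if }f(s_*)=0.\label{Hd}
\end{align}
\end{lemma}

\begin{proof}
Suppose that $f$ has compact support in $[1,\infty)$ and that $\chi$ does not
vanish there. Since $V_j(1)=0$,
\[
\int V_jf'^2-\int\frac{z_j\chi}{\chi}f^2=\int V_j\chi^2\big((f/\chi)'\big)^2\ge0 .
\]
Take $\chi=s^{-a}$ with $a=n/2$, $n-1$, $n-2$. By \eqref{powers} and density
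we get \eqref{Ha}, \eqref{Hb}, \eqref{Hc}. For \eqref{Hb} note that
\[
n-1+(n-1)^2s^{-n}-2-\gamma_ns^{-n}=(n-3)(1-s^{-n})\ge0 .
\]
Finally, $\chi=2s^{2-n}-3s^{4-2n}$ solves $z_0\chi=4(n-2)^2s^{-n}\chi$ and
vanishes only at $s_*$. If $f(s_*)=0$, then $f$ is a limit of functions
supported away from $s_*$. As $4(n-2)^2\ge\gamma_n$, we get \eqref{Hd}.
\end{proof}

By \eqref{Ha} we have $z\ge n^2/4$, which is a special case of a theorem of
Lee \cite{Lee}. The remainder in \eqref{Ha} lets us invert at the threshold.

\begin{lemma}\label{lem:scalar}
Fix $\eta$ and $j\ge0$. For small $\ep>0$ the following maps on $M$ are
isomorphisms:
\begin{itemize}
\item[$i)$] $z+\mu:H^{j+2}_\ep\to H^j_\ep$, for a given $\mu>-n^2/4$;
\item[$ii)$] $z-n^2/4:H^{j+2}_\ep\oplus\R s^{-n/2}\to H^j_\ep$;
\item[$iii)$] $d$, from the functions in $H^{j+1}_\ep$ to the $1$-forms in
$H^j_\ep$.
\end{itemize}
\end{lemma}

\begin{proof}
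It suffices to prove $i)$ and $iii)$ for $\ep=0$. Both follow from
$z\ge n^2/4$. For $iii)$ we also use that a compactly supported invariant
$1$-form is the differential of a compactly supported function.

The map in $ii)$ is well defined, since \eqref{powers} gives
\begin{equation}\label{approx}
(z-n^2/4)s^{-n/2}=O(s^{-n/2-2})\quad\text{with all derivatives.}
\end{equation}
Let $f$ be in its kernel, and let $\chi_T=\chi(T^{-1}\log s)$ with $\chi$ a
cut-off function equal to $1$ near $0$. By \eqref{Ha},
\[
\frac{n^2}4\int s^{-n}\chi_T^2f^2\le
\int\Big(|d(\chi_Tf)|^2-\frac{n^2}4\chi_T^2f^2\Big)=\int f^2|d\chi_T|^2=O(T^{-1}).
\]
Hence $f=0$.

To prove surjectivity, set $\rho=\log s$. Then $s^{n/2}(z-n^2/4)s^{-n/2}$ is
$-\partial_\rho^2$ plus a second order operator with coefficients
$O(e^{-2\rho})$. By integration from infinity, $-\partial^2_\rho$ is an
isomorphism from $e^{-\ep\rho}H^2(\rho_0,\infty)$ to
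$e^{-\ep\rho}L^2(\rho_0,\infty)$, with bounds independent of $\rho_0$. So the
perturbed operator is one too, for large $\rho_0$. Given $\varphi\in H^j_\ep$,
we thus find a solution $f_1$ of $(z-n^2/4)f=\varphi$ which is in $H^2_\ep$
near infinity. By \eqref{approx} we also find a homogeneous solution
$f_\infty\in s^{-n/2}+H^2_\ep$ near infinity.

Solving Dirichlet problems in $\{s<2\}$ gives a solution $f_2$ and a
homogeneous solution $f_0\neq0$ which are regular at $s=1$. Extend all four to
$(1,\infty)$ by the differential equation. By injectivity $f_0$ and $f_\infty$
are independent, so $f_2-f_1=a_0f_0+a_\infty f_\infty$. Then $f_2-a_0f_0$ is
the required solution, by elliptic regularity.
\end{proof}

On $Y$, the Hodge Laplacian is at least $q\kappa/(q-1)$ on exact $1$-forms, by
Lichnerowicz's estimate. It is at least $2\kappa$ on coclosed ones, by
Bochner's formula. Since $q\ne3$,
\begin{equation}\label{oneforms}
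\Delta_L^Y-2\kappa+\frac{n^2}4\ge\frac{n^2(q-3)^2}{4(q-1)^2}>0
\quad\text{on $1$-forms.}
\end{equation}
A trace-free tensor orthogonal to the transverse ones is the trace-free part of
some $\Lie_vg_Y$, and this operation commutes with $\Delta^Y_L$. So by
\eqref{oneforms} the bound \eqref{BF} holds for all trace-free symmetric
$2$-tensors.

\section{Linearized operator}\label{sec:lin}

Let $\mathsf G_gh=h-\frac12(\tr_gh)g$, $\mathsf G=\mathsf G_{\bar g}$ and
$\cB h=\dv\mathsf Gh$. We denote by $\cF(\eta,u)$ the Euler--Lagrange operator
of the density
\[
-2\big(R_g+\sigma|F|^2_g\big)dv_g+|\cB h|^2dv_{\bar g}.
\]
That is, for compactly supported fields $u'=(h',w')$,
\begin{equation}\label{defF}
\begin{split}
(\cF(\eta,u),u')={}&\int_{M\times Y}\Big(2\langle\mathsf G_gE,h'\rangle_g
-4\sigma\langle d_g^*F,\iota_{w'}\vol_M\rangle_g\Big)dv_g\\
&-\int_{M\times Y}\langle\mathsf G\Lie_{\cB h}\bar g,h'\rangle\,dv_{\bar g}.
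\end{split}
\end{equation}
Clearly $\cF(\eta,0)=0$. Let $h_M$, $b$, $h_Y$ be the $MM$, $MY$ and $YY$
blocks of $h$, and set
\[
H=\tr h_M,\qquad K=\tr h_Y,\qquad e=\dv_Mw-\tfrac12H .
\]

\begin{lemma}\label{lem:lin}
We have $D_u\cF(\eta,0)=\mathsf CL_\eta$, where
$\mathsf C(h,w)=(\mathsf Gh,-4\sigma w)$ and the four blocks of $L_\eta u$ are
\begin{equation}\label{L}
\begin{aligned}
&(\Delta_L+2n)h_M+4n\,e\,g_M, &\qquad&(\Delta_L-2\kappa)b+2\sigma\,d_Yw,\\
&(\Delta_L-2\kappa)h_Y-4\kappa\,e\,g_Y,&&\Delta_Lw+\tfrac12d_M(H-K)+\dv_Yb .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
In coordinates $y^i$ on $Y$, the variation of $F$ is
$(\dv_Mw)\vol_M+dy^i\wedge\iota_{\partial_iw}\vol_M$. Hence the variation of
$|F|_g^2$ is $2e$, and the three blocks of the variation of $F\circ F$ are
$h_M+2eg_M$, $d_Yw$ and $0$. Moreover
$2\Ric'(h)=\Delta_Lh+\Lie_{\cB h}\bar g$, and the Lie derivative cancels
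against the last term of \eqref{defF}. This gives the first three expressions.

The variation of $*_gF$ has the component $(e+K/2)\vol_Y$ and a mixed
component determined by $b-d_Yw$. Taking its exterior derivative, we find that
the variation of $d_g^*F$ is $\iota_X\vol_M$ with
\[
X=-d_M(e+K/2)+\dv_Y(b-d_Yw).
\]
The $1$-form $w$ is closed along $M$, so
$-d_M\dv_Mw-\Delta_Yw=\Delta_Lw$. This gives the last expression.
\end{proof}

On the product, $\Delta_L=\Delta_L^M+\Delta_L^Y$. By \eqref{L}, $L_\eta$
commutes with $\Delta_L^Y$. Each eigenspace of $\Delta_L^Y$ in the space of
fields is a finite sum of $L_\eta$-invariant subspaces of the following four
types. We write the $1$-forms on $M$ as differentials, by
Lemma \ref{lem:scalar}-$iii)$.

\begin{itemize}
\item[I.] $h_M=\phi\,\psi$, where $\phi$ is a trace-free tensor on $M$ and
$\psi\in E_\lambda$. Here $L_\eta$ acts on $\phi$ as $P_\eta+\lambda$, with
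$P_\eta:=\Delta_L^M+2n$.
\item[II.] $h_Y=f\,\mathsf h$, where $f$ is a function on $M$ and $\mathsf h$
is a trace-free tensor on $Y$ with
$(\Delta_L^Y-2\kappa)\mathsf h=\mu\mathsf h$. Here $L_\eta$ acts on $f$ as
$z+\mu$, and $\mu\ge-n^2/4$.
\item[III.] $b=df\otimes v$, where $v$ is a coclosed $1$-form on $Y$ with
$(\Delta_L^Y-2\kappa)v=\mu v$. Here $L_\eta$ acts on $f$ as $z+\mu$, and
$\mu\ge0$.
\item[IV.] $b=dU_1\otimes d\psi$, $w=\psi\,dU_2$, $h_M=U_3\psi\,g_M/(n+1)$,
$h_Y=U_4\psi\,g_Y/q$, where $\psi\in E_\lambda$ and the $U_i$ are functions on
$M$. If $\lambda=0$ the unknown $U_1$ is absent.
\end{itemize}

\begin{lemma}\label{lem:masses}
In type {\rm IV}, $L_\eta$ acts on $U=(U_i)$ as $\mathsf A(z+\mathsf M)$, with
constant matrices $\mathsf A,\mathsf M$ independent of $\eta$ and
$\det\mathsf A=1$. The eigenvalues of $\mathsf M$ are real and at least
$-n^2/4$. The value $-n^2/4$ occurs only if $\lambda=3n^2/4$, and then it is
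algebraically simple.
\end{lemma}

\begin{proof}
Put $\theta=z+\lambda$. We have $e=-(zU_2+U_3/2)\psi$. So for $\lambda>0$ the
operator \eqref{L} acts on $U$ by
\begin{equation}\label{matrix}
\begin{pmatrix}
\theta-2\kappa&2\sigma&0&0\\
-\lambda&\theta&1/2&-1/2\\
0&-4n(n+1)z&\theta-2n^2&0\\
0&4\kappa qz&2\kappa q&\theta-2\kappa
\end{pmatrix}.
\end{equation}
The coefficient $\mathsf A$ of $z$ is unipotent. Regard $z$ as a number. Using
$\kappa q=n^2+\kappa$, the lower right $3\times3$ minor is
\begin{align*}
\mathsf d&=\theta(\theta-2n^2)(\theta-2\kappa)
+2(\theta-\lambda)\big[(2n^2+\sigma)\theta+2n^2(n-\kappa)\big]\\
&=\theta(\theta+2n)(\theta+2n^2)
-2\lambda\big[(2n^2+\sigma)\theta+2n^2(n-\kappa)\big].
\end{align*}
For $\lambda=0$ this is the whole determinant, and the eigenvalues of
$\mathsf M$ are $0$, $2n$, $2n^2$. For $\lambda>0$ the determinant is
\[
(\theta-2\kappa)\big[\mathsf d+2\sigma\lambda(\theta-2n^2)\big]
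=(\theta-2\kappa)(\theta+2n)(\theta^2+2n^2\theta-4n^2\lambda).
\]
So the eigenvalues of $\mathsf M$ are
\[
\lambda-2\kappa,\qquad\lambda+2n,\qquad
\Big(\sqrt{\lambda+n^2/4}\pm n\Big)^2-\frac{n^2}4 .
\]
The first is larger than $-n^2/4$, by \eqref{oneforms} applied to $d\psi$. The
claim follows.
\end{proof}

We can now choose the spaces. Let $\cZ$ be the finite-dimensional span of
\begin{itemize}
\item the fields of type II with $\mu=-n^2/4$ and $f=s^{-n/2}$;
\item the fields of type IV with $\lambda=3n^2/4$ and $U=s^{-n/2}U^*$, where
$U^*$ is a fixed eigenvector of $\mathsf M$ for $-n^2/4$.
\end{itemize}
For small $\ep>0$ we define the spaces of fields
\[
\cX=H^{k+2}_\ep\oplus\cZ\subset H^{k+2}_{-\ep},\qquad \cW=H^k_\ep .
\]
A change of $\eta$ changes the elements of $\cZ$ by $O(s^{-n/2-2})$, so $\cX$
does not depend on $\eta$. By \eqref{approx}, $L_\eta$ maps $\cX$ into $\cW$,
and it is analytic in $\eta$. The $L^2$ product is continuous on
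$\cW\times\cX$. By Lemma \ref{lem:product} the elements of $\cX$ are
$O(s^{-n/2})$ together with three derivatives.

\section{Morse index and degeneracy of the product black holes}\label{sec:morse}

\subsection{An auxiliary eigenvalue problem}
We study $P_\eta=\nabla^*\nabla-2\mathring R$ on the invariant trace-free
tensors of $M$. Let $e^\tau,e^s$ be the unit covectors along $d\tau,ds$, and
let $\hat g=\eta^{-1}s^2g_S$. Such a tensor can be written as
\begin{equation}\label{xy}
\phi=x(s)\,\frac{(e^\tau)^2-(e^s)^2}{\sqrt2}
+y(s)\,\frac{(n-1)\big((e^\tau)^2+(e^s)^2\big)-2\hat g}{\sqrt{2(n^2-1)}},
\end{equation}
and $|\phi|^2=x^2+y^2$. If $\phi_\tau,\phi_s,\phi_S$ are its eigenvalues, then
\[
|\nabla\phi|^2=V(x'^2+y'^2)+\frac{V'^2}{2V}(\phi_\tau-\phi_s)^2
+2(n-1)\frac V{s^2}(\phi_s-\phi_S)^2 .
\]
Let $\omega=(1+\eta)s^{-n}$. The sectional curvatures of the $(\tau,s)$-plane,
of the mixed planes and of the planes tangent to $S^{n-1}$ are
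\[
-1+\tfrac12(n-1)(n-2)\omega,\qquad-1-\tfrac12(n-2)\omega,\qquad-1+\omega .
\]
Hence $\mathring R$ multiplies the two terms of \eqref{xy} by
$1-\frac12(n-1)(n-2)\omega$ and by $1+\frac12\gamma_n\omega$. The quadratic
form of $P_\eta$ is therefore
\begin{equation}\label{Q}
\begin{split}
Q_\eta(\phi)=\int\Big[&V(x'^2+y'^2)+\frac{V'^2}Vx^2
+\frac V{s^2}\big(\sqrt{n+1}\,y-\sqrt{n-1}\,x\big)^2\\
&-2(x^2+y^2)+(n-1)(n-2)\,\omega x^2-\gamma_n\,\omega y^2\Big].
\end{split}
\end{equation}
By \eqref{Ha},
\begin{equation}\label{P0}
P_\eta=P^0+O(s^{-n}),\qquad P^0:=\nabla^*\nabla-2\ge\frac{n^2}4-2>0,
\end{equation}
where the remainder has order zero. So the essential spectrum of $P_\eta$ is
positive. We denote by $\beta(\eta)$ the bottom of the spectrum of $P_\eta$.

\begin{lemma}\label{lem:one}
$P_\eta$ has at most one nonpositive eigenvalue, counted with multiplicity, and
$\beta(\eta)\ge-3(n-2)\eta$. If $\beta(\eta)\le0$, the normalized eigentensor
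$\phi_\eta$ can be chosen with $y>0$ on $[1,\infty)$.
\end{lemma}

\begin{proof}
Apply \eqref{Ha} to $x$ and \eqref{Hb} to $y$. This gives
\[
Q_\eta(\phi)\ge\Big(\frac{n^2}4-2\Big)\int x^2
+\int\frac V{s^2}\big(\sqrt{n+1}\,y-\sqrt{n-1}\,x\big)^2
+\eta\int\big(V_0y'^2-\gamma_ns^{-n}y^2\big).
\]
By \eqref{Hd}, $Q_\eta$ is positive on the nonzero elements of the hyperplane
$y(s_*)=0$, which proves the first claim. The second follows from \eqref{Hc},
since $\gamma_n-(n-2)^2=3(n-2)$.

Replacing $(x,y)$ by $(|x|,|y|)$ does not increase \eqref{Q}. So we may assume
$x,y\ge0$, and $y\not\equiv0$ by the above. The function $y$ is smooth on $M$
and solves
\[
zy+cy=\sqrt{n^2-1}\,Vs^{-2}x\ge0
\]
with a bounded function $c$. The strong maximum principle gives $y>0$ on all
of $M$, which includes $\{s=1\}$.
\end{proof}

\subsection{From large to small black holes}
Let $\eta_c=r_c^{-2}=n/(n-2)$.

\begin{proposition}\label{prop:beta}
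We have $\beta>0$ on $(0,\eta_c)$ and $\beta(\eta_c)=0$. On $[\eta_c,\infty)$
the function $\beta$ is analytic, $\beta'<0$, and $\beta/\eta$ is strictly
decreasing. In particular $\beta(\eta)\to-\infty$ as $\eta\to\infty$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{For $\phi\ne0$ we have
$Q_\eta(\phi)-\eta\,\partial_\eta Q_\eta(\phi)>0$.}

This difference is obtained from \eqref{Q} by replacing $V'^2/V$ with
\[
\frac{V'V_1}V\Big(2\frac{V_1'}{V_1}-\frac{V'}V\Big),
\]
the other occurrences of $V$ with $V_1$, and $\omega$ with $s^{-n}$. The ratio
$V_0/V_1=(s^{n-2}-1)/(s^n-1)$ decreases. So $0<V'/V\le V_1'/V_1$, and the
displayed coefficient is nonnegative. By \eqref{Ha} and \eqref{Hb} the
difference is at least
\[
\Big(\frac{n^2}4-2\Big)\int x^2
+\int\frac{V_1}{s^2}\big(\sqrt{n+1}\,y-\sqrt{n-1}\,x\big)^2>0 .
\]

\textbf{Step 2.} \emph{We show that $\beta(\eta_c)=0$.}

The tensor $\dot g=\partial g_M/\partial r_+$ is smooth on $M$ and solves
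$\Ric'(\dot g)+n\dot g=0$. In the coordinate $r$,
\[
g_M=\Big(\frac{2r_+}{nr_+^2+n-2}\Big)^2\mathsf Vd\tau^2+\mathsf V^{-1}dr^2+r^2g_S,
\]
and the factor in brackets is stationary at $r_+=r_c$. For this radius the
derivative at fixed $r$ is thus $O(r^{-n})$, with all its covariant
derivatives. It differs from $\dot g$ by a Lie derivative along a radial field.
Cutting this field off near $s=1$, we obtain a solution $\dot g_1\in H^3$ of
the same equation.

Solve $(\nabla^*\nabla+n)\xi=\cB\dot g_1$ on $M$ and set
$\phi=\dot g_1+\Lie_\xi g_M$. Then $\cB\phi=0$, hence $(\Delta_L^M+2n)\phi=0$.
Taking the trace gives $(z+2n)\tr\phi=0$, so $\tr\phi=0$. Invariant vector
fields vanish on $\{s=1\}$, so there $\phi_S=\dot g_S=2/r_c\ne0$. Thus $0$ is
an eigenvalue of $P_{\eta_c}$. By Lemma \ref{lem:one} it is the lowest one.

\textbf{Step 3.} \emph{Conclusion.}

By Step 1, $Q_\eta(\phi)/\eta$ is strictly decreasing in $\eta$. If
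$\beta(\eta_1)\le0$, testing with $\phi_{\eta_1}$ gives
$\beta(\eta_2)/\eta_2<\beta(\eta_1)/\eta_1$ for $\eta_2>\eta_1$. Together with
Step 2 this yields the sign of $\beta$ and the monotonicity of $\beta/\eta$.
For $\eta\ge\eta_c$ the eigenvalue is simple and isolated, hence analytic
\cite{Ka}, and
\begin{equation}\label{transv}
\beta'(\eta)=(\partial_\eta Q_\eta)(\phi_\eta)<\beta(\eta)/\eta\le0.\qedhere
\end{equation}
\end{proof}

For $\lambda>0$ we define $\eta(\lambda)$ and $r(\lambda)$ by
\[
\beta(\eta(\lambda))+\lambda=0,\qquad r(\lambda)=\eta(\lambda)^{-1/2}.
\]
Then $\lambda r(\lambda)^2=-\beta/\eta$. By Lemma \ref{lem:one} and
Proposition \ref{prop:beta}, $r(\lambda)$ has the monotonicity properties and
the bound stated in Theorem \ref{thm1}. On the fields of type I the Morse index
of $L_\eta$ is $\sum_{\lambda<-\beta(\eta)}\dim E_\lambda$. It is zero for
$r_+\ge r_c$, jumps at each $r(\lambda)$ with $E_\lambda\neq\{0\}$, and
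diverges as $r_+\to0$.

\subsection{Characterization of the degeneracy}

\begin{proposition}\label{prop:deg}
Fix $\eta$ and let $\ep>0$ be small. The kernel of $L_\eta:\cX\to\cW$ is
$\{\phi_\eta\psi:\psi\in E_\lambda\}$ if $\lambda=-\beta(\eta)$ is an
eigenvalue of $-\Delta_Y$, and is trivial otherwise. The range is the
$L^2$-orthogonal complement of the kernel in $\cW$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{High modes.}

By \eqref{L}, $L_\eta$ is $\nabla^*\nabla$ plus a first order operator with
bounded coefficients. Hence
$(L_\eta u,u)\ge\frac12\|\nabla u\|^2-C\|u\|^2$. On the spectral subspace
$\Delta_L^Y\ge\Lambda$ we have $\|\nabla u\|^2\ge(\Lambda-C)\|u\|^2$. So for
large $\Lambda$ the operator is coercive there. It is then an isomorphism
$H^{k+2}_\ep\to H^k_\ep$ on this subspace, for $\ep=0$ and hence for small
$\ep$. Only finitely many subspaces of types I--IV remain.

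\textbf{Step 2.} \emph{$L_\eta$ is an isomorphism in types {\rm II}, {\rm III}
and {\rm IV}.}

For types II and III this is Lemma \ref{lem:scalar}. In type IV we put
$\mathsf M$ in Jordan form. By Lemma \ref{lem:masses} the eigenvalue $-n^2/4$,
if present, forms a block of size one, to which Lemma \ref{lem:scalar}-$ii)$
applies. The other blocks are triangular systems and are inverted by Lemma
\ref{lem:scalar}-$i)$. Thus, for data in $H^k_\ep$, the system \eqref{matrix}
has a unique solution with components in $H^{k+2}_\ep$, where a term in
$\R s^{-n/2}U^*$ is allowed if $\lambda=3n^2/4$.

For a right-hand side in $\cW$, the data of the first two rows are in
$H^{k+1}_\ep$. These rows contain no derivatives off the diagonal, so $U_1$
and $U_2$ gain one more derivative. Hence the corresponding field is in $\cX$.

\textbf{Step 3.} \emph{Type {\rm I}.}

By \eqref{P0}, $P_\eta+\lambda:H^{k+2}_\ep\to H^k_\ep$ is a compact
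perturbation of the isomorphism $P^0+\lambda$, so it has index zero. An element
$\phi$ of its $L^2$ kernel satisfies $(P^0+\lambda)\phi\in H^k_\ep$, so it lies
in $H^{k+2}_\ep$. Since $\lambda\ge0$, Lemma \ref{lem:one} shows that this
kernel is $\R\phi_\eta$ if $\lambda=-\beta(\eta)$, and is trivial otherwise.
The range is orthogonal to the kernel. As the index is zero, it is the whole
orthogonal complement.
\end{proof}

\section{The bifurcation result}\label{sec:bif}

We first show that $\cF$ is a gradient on $\cX$, although the fields in $\cZ$
are not in $L^2$.

\begin{lemma}\label{lem:grad}
$\cF$ is analytic from a neighbourhood of $(0,\infty)\times\{0\}$ in
$\R\times\cX$ to $\cW$. The function
$\mathcal A(\eta,u)=\int_0^1(\cF(\eta,tu),u)\,dt$ satisfies
$D_u\mathcal A(\eta,u)u'=(\cF(\eta,u),u')$ for all $u'\in\cX$.
\end{lemma}

\begin{proof}
The difference $\cF(\eta,u)-\mathsf CL_\eta u$ is a convergent power series in
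$(u,\nabla u,\nabla^2u)$ which starts with quadratic terms. Its coefficients
are bounded with all their derivatives, and are analytic in $\eta$. The
variables lie in $H^k_{-\ep}$, so analyticity follows from Lemma
\ref{lem:product}.

For the second claim we must show that $(D_u\cF(\eta,u)u',u'')$ is symmetric in
$u',u''\in\cX$. The linearization of an Euler--Lagrange operator is formally
self-adjoint. So the antisymmetric part is the limit, as $R\to\infty$, of an
integral over $\{s=R\}$ which is bilinear in the $1$-jets of $u'$ and $u''$.
Its coefficients are bounded, and differ by $o(1)$ from those for $u=0$. The
area of $\{s=R\}$ is $O(R^n)$. The fields $u',u''$ are $O(R^{-n/2})$, and
differ from their components in $\cZ$ by $O(R^{-n/2-\ep})$. We may therefore
assume that $u=0$ and $u',u''\in\cZ$.

The two parts of $\cZ$ are orthogonal for $(\mathsf CL_\eta\,\cdot,\cdot)$. In
each part the dependence on $M$ is fixed. After integration over $M$, the form
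is thus a constant multiple of $(\mathsf h',\mathsf h'')_{L^2(Y)}$ or of
$(\psi',\psi'')_{L^2(Y)}$. Both are symmetric.
\end{proof}

Next we remove the gauge term.

\begin{lemma}\label{lem:gauge}
Fix $\eta_*$ and let $\ep>0$ be small. If $(\eta,u)$ is close to $(\eta_*,0)$
and $\cF(\eta,u)=0$, then $\cB h=0$ and $u$ is an analytic solution of
\eqref{riem}.
\end{lemma}

\begin{proof}
The $n$-form $d_g^*F$ is odd, so \eqref{defF} gives $d_g^*F=0$. Together with
$dF=0$, this shows that
\[
\mathsf G_gE=\Ric_g-\tfrac12R_g\,g+\sigma\big(F\circ F-\tfrac12|F|_g^2\,g\big)
\]
is divergence free for $g$. Let $\xi=\cB h$ and $S=\mathsf G\Lie_\xi\bar g$.
By \eqref{defF},
\begin{equation}\label{S}
2(\mathsf G_gE)^{ij}dv_g=S^{ij}dv_{\bar g},
\end{equation}
where indices are raised with $g$ on the left and with $\bar g$ on the right.
Hence $\nabla_iS^{ij}+C^j_{il}S^{il}=0$, where $C$ is the difference of the
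connections of $g$ and $\bar g$. This equation reads
\begin{equation}\label{ghost}
\big((\nabla^*\nabla-\Ric_{\bar g})\xi\big)^j=C^j_{il}S^{il}.
\end{equation}

The operator on the left preserves the splitting $TM\oplus TY$. On the first
summand it is at least $n$. On the second it equals $z+\Delta_L^Y-2\kappa$,
which has a positive lower bound by \eqref{Ha} and \eqref{oneforms}. So it is
an isomorphism $H^2_{-\ep}\to H^0_{-\ep}$, uniformly for $\eta$ near $\eta_*$.
Now \eqref{ghost} gives
$\|\xi\|_{H^2_{-\ep}}\le C\|u\|_{\cX}\|\xi\|_{H^1_{-\ep}}$, so $\xi=0$. Then
$E=0$ by \eqref{S}.

Finally, $h$ and $a=\iota_w\vol_M$ are of class $C^3$ and solve
\[
2E(g,F)-\Lie_{\cB h}\bar g=0,\qquad d_g^*F+dd^*a=0 .
\]
This system is elliptic, since its principal part is close to the Laplacian.
It is analytic, since the Einstein metric $g_Y$ is analytic in harmonic
coordinates. Classical solutions of analytic elliptic systems are analytic
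\cite{Mo}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Let $\eta_*=\eta(\lambda)$ and $\phi=\phi_{\eta_*}$, and fix a small $\ep>0$.
All our maps commute with $G$, so we restrict $\cX$ and $\cW$ to the
$G$-invariant fields.

\textbf{Step 1.} \emph{Reduction to finite dimensions.}

Let $N=\{\phi\psi:\psi\in E^G_\lambda\}$, and let $\Pi$ be the $L^2$-orthogonal
projection onto $N$. The map $\mathsf C$ is symmetric, invertible and equal to
the identity on $N$. So by Proposition \ref{prop:deg}, $D_u\cF(\eta_*,0)$ is an
isomorphism from $\cX\cap N^\perp$ onto $\cW\cap N^\perp$. By the analytic
implicit function theorem, near $(\eta_*,0)$ the equation $(I-\Pi)\cF=0$ is
solved by
\begin{equation}\label{LS}
u=v+\Theta(\eta,v),\quad v\in N,\quad\Theta\in N^\perp,\quad
\|\Theta\|_{\cX}\le C|v|\big(|v|+|\eta-\eta_*|\big).
\end{equation}
Set $\mathcal A_\eta(v)=\mathcal A(\eta,v+\Theta(\eta,v))$. By Lemma
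\ref{lem:grad} and \eqref{transv},
\begin{equation}\label{reduced}
\nabla\mathcal A_\eta(v)=\Pi\cF(\eta,v+\Theta)
=\beta'(\eta_*)(\eta-\eta_*)v+O\big(|v|^2+|\eta-\eta_*|^2|v|\big),
\end{equation}
and $\beta'(\eta_*)<0$. The critical points of $\mathcal A_\eta$ correspond to
zeros of $\cF$.

\textbf{Step 2.} \emph{There is an analytic arc of nonzero critical points.}

Suppose that, for some small $\delta>0$, the origin is the only critical point
of $\mathcal A_\eta$ in $\{|v|\le\delta\}$ whenever $|\eta-\eta_*|\le\delta$. A
complete gradient line in this ball then tends to $0$ in both directions, so it
is constant. Hence the ball is an isolating neighbourhood of $\{0\}$ for all
these $\eta$, and the Conley index of $\{0\}$ does not depend on $\eta$
\cite{Co}. But by \eqref{reduced} the origin is a nondegenerate minimum for
$\eta<\eta_*$ and a nondegenerate maximum for $\eta>\eta_*$. The two indices
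are the spheres $S^0$ and $S^{\dim N}$, a contradiction.

Thus $(\eta_*,0)$ is in the closure of the semianalytic set
$\{\nabla\mathcal A_\eta(v)=0,\ v\ne0\}$. By the curve selection lemma
\cite{Lo} there is an analytic arc $(\eta_\alpha,v_\alpha)$ which starts at
$(\eta_*,0)$ and lies in this set for $\alpha>0$. If $\dim N=1$, we divide
\eqref{reduced} by the coordinate $\alpha$ of $v$ and solve for $\eta$, as in
\cite{CR}. This gives an analytic curve for both signs of $\alpha$.

\textbf{Step 3.} \emph{Conclusion.}

By Lemmas \ref{lem:gauge} and \ref{lem:wick}, the fields \eqref{LS} along the
arc define $G$-invariant static black holes. By analyticity
$v_\alpha/|v_\alpha|\to\phi\psi_0$ as $\alpha\downarrow0$, with
$0\ne\psi_0\in E^G_\lambda$. The metric of $\cS$ is a warped product
$R_\alpha^2g_S+g_{Y,\alpha}$, where $R_\alpha$ is a function on $Y$. By
\eqref{xy} and \eqref{LS},
\begin{equation}\label{radius}
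\frac{\eta_\alpha R_\alpha^2-1}{|v_\alpha|}\longrightarrow
-\frac{2y(1)}{\sqrt{2(n^2-1)}}\,\psi_0\quad\text{in }C^1(Y).
\end{equation}
We have $y(1)>0$ by Lemma \ref{lem:one}, and $\psi_0$ is not constant. So the
solutions are lumpy for small $\alpha>0$. The case $\alpha<0$ is the same.
\qed

\begin{remark}[The solutions are not products]\label{rem:notproduct}
{\upshape Since $F$ is decomposable, \eqref{riem} shows that $\Ric_g$ has the
two eigenvalues $-n|F|^2$ and $\kappa|F|^2$. On the totally geodesic
submanifold $\cS$, the negative eigenspace meets $T\cS$ in $TS^{n-1}$. If the
Ricci tensor were parallel on an open set, it would be parallel everywhere by
analyticity. Then $TS^{n-1}$ would be parallel on $\cS$, and $R_\alpha$ would
be constant.}
\end{remark}

\begin{remark}[The other radii]
{\upshape Suppose that $r_+\ne r_c$, and that $r_+\neq r(\lambda)$ for all
positive eigenvalues $\lambda$. Then $D_u\cF(\eta,0)$ is invertible by
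Propositions \ref{prop:beta} and \ref{prop:deg}. So no solutions in $\cX$ with
$\cB h=0$ bifurcate at $r_+$.}
\end{remark}

\section{The proofs of Theorem \ref{thm2} and Corollary \ref{cor}}

We first bound the symmetries of the solutions by those of $\psi_0$. Let
$\mathfrak k_0$ be the algebra of the Killing fields $\zeta$ of $Y$ such that
$\zeta\psi_0=0$.

\begin{lemma}\label{lem:sym}
For small $\alpha>0$, the symmetry algebra of $\bg^\alpha$ has dimension at
most $1+\dim\so(n)+\dim\mathfrak k_0$.
\end{lemma}

\begin{proof}
If a Killing field vanishes on $\cS$, its derivative at a point of $\cS$ is a
boost of the normal plane. It then has the same $1$-jet as a multiple of
$\partial_t$, and so equals it. Hence it suffices to show that $\cS$ has at
most $\dim\so(n)+\dim\mathfrak k_0$ independent Killing fields.

Suppose this fails along a sequence $\alpha\to0$. Choose $1+\dim\mathfrak k_0$
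Killing fields of $\cS$ which are orthonormal in $L^2$ and orthogonal to
$\so(n)$. The metrics of $\cS$ converge in $C^3$ to $r(\lambda)^2g_S+g_Y$. By
elliptic estimates the fields converge in $C^1$, along a subsequence, to
orthonormal Killing fields of this compact product. The limits are orthogonal
to $\so(n)$, so they are Killing fields of $Y$.

Let $\zeta_\alpha\to\zeta$ be one of them. The average $\bar\zeta_\alpha$ of
$\zeta_\alpha$ over $O(n)$ is again a Killing field, and it also tends to
$\zeta$. Its flow maps orbits isometrically onto orbits, so
$\bar\zeta_\alpha R_\alpha=0$. By \eqref{radius}, $\zeta\psi_0=0$. Thus all the
limits lie in $\mathfrak k_0$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Theorem \ref{thm1} and Lemma \ref{lem:sym}, it suffices to find a group
$G\subset O(q+1)$ with Lie algebra $\mathfrak k$ such that
$E^G_{\lambda_\ell}\ne\{0\}$, and such that $\mathfrak k_0=\mathfrak k$ for
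every nonzero $\psi_0\in E^G_{\lambda_\ell}$. Let $x_1,\dots,x_{q+1}$ be the
coordinates of $\R^{q+1}$.

$i)$ Take $G=O(q)$. The invariant harmonic of degree $\ell$ is a nonconstant
polynomial in $x_{q+1}$. A rotation field annihilates it only if it annihilates
$x_{q+1}$.

$ii)$ Take $G=O(j)\times O(q+1-j)$. For even $\ell$ there is an invariant
harmonic, and it is a nonconstant polynomial in $x_1^2+\dots+x_j^2$. We
conclude as in $i)$.

$iii)$ Let $G$ be the symmetry group of a regular simplex in $\R^{q+1}$, that
is, the symmetric group on $q+2$ letters. Its ring of invariant polynomials has
free generators of degrees $2,3,\dots,q+2$. Hence
\[
\sum_{\ell\ge0}\dim E^G_{\lambda_\ell}\,t^\ell=\prod_{j=3}^{q+2}(1-t^j)^{-1}.
\]
Every $\ell\ge3$ is a sum of numbers from $\{3,4,5\}$, so
$E^G_{\lambda_\ell}\ne\{0\}$. The algebra $\mathfrak k_0$ is a $G$-submodule of
$\so(q+1)\cong\Lambda^2\R^{q+1}$, and this module is irreducible
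\cite[Proposition 3.12]{FH}. Since $\psi_0$ is not constant,
$\mathfrak k_0\ne\so(q+1)$. So $\mathfrak k_0=\{0\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In our solutions $\bF$ and $*\bF$ are decomposable, and belong to mutually
orthogonal subspaces.

For $(n,q)=(4,5)$ we have $\kappa=4$ and $\sigma=8$. The form
$F_5=4(\bF+*\bF)$ is closed and self-dual. Since
$*\bF\circ*\bF=\bF\circ\bF-|\bF|^2\bg$ and the cross terms vanish, \eqref{FR}
gives $\Ric=\frac14F_5\circ F_5$. These are the equations of type IIB
supergravity with constant scalars and vanishing three-forms.

For $(n,q)=(3,7)$ set $F_4=\sqrt{2\sigma}\,\bF$, and for $(n,q)=(6,4)$ set
$F_4=\sqrt{2\sigma}*\bF$. In both cases $F_4$ is closed and coclosed,
$F_4\wedge F_4=0$, and $\Ric=\frac12F_4\circ F_4-\frac16|F_4|^2\bg$. So the
equations of eleven-dimensional supergravity hold. The corollary now follows
from Theorem \ref{thm2}.
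\end{proof}

\end{document}
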